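# Secure Uniform Random Number Generation from Markov Chains: The Optimal Exponent in the Very Noisy Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the large deviation exponent of secure uniform random number generation under the variational distance, optimized over all hash functions. For a nearly uniform Markov source that leaks through a very noisy channel, we determine this exponent at every rate, to leading order in the noise parameter. The answer differs from both known bounds. Wherever it is positive, it is strictly smaller than the known converse bound. It is also strictly larger than the exponent of every two-universal family, unless the source is uniform. We derive the optimal key length in the same regime.

## I. Introduction

### A. Secure uniform random number generation (SURNG)

A user holds $X^n$, and an eavesdropper holds a correlated sequence $Y^n$. The user applies a hash function to obtain a key that should be uniform and independent of $Y^n$. Security is measured by the variational distance from this ideal.

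Hayashi and Watanabe [1] solved the second order and moderate deviation regimes for Markov sources satisfying a non-hidden condition. In both regimes, two-universal hashing is optimal. The large deviation regime was left open. For a memoryless source and key rate $R$, the known bounds [1], [2] are

$$
\max_{0\le t\le 1/2} t\Big[H^{\uparrow}_{\frac1{1-t}}(X|Y)-R\Big]\ \le\ \text{optimal exponent}\ \le\ \sup_{t\ge0}\, t\Big[H^{\downarrow}_{1+t}(X|Y)-R\Big]. \tag{1}
$$

Here the upper and lower conditional Rényi entropies are

$$
H^{\uparrow}_\alpha=\frac{\alpha}{1-\alpha}\log\sum_y\Big(\sum_xP_{XY}(x,y)^\alpha\Big)^{1/\alpha},\qquad
H^{\downarrow}_\alpha=\frac1{1-\alpha}\log\sum_{x,y}P_Y(y)P_{X|Y}(x|y)^\alpha .
$$

For typical sources, the two sides of (1) differ even at rates arbitrarily close to $H(X|Y)$.

### B. Two criteria

One can ask about a prescribed family of hash functions, or about the best hash function for the given source.

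The first question is well understood for sufficiently random families. The left side of (1) is exact for random binning above a critical rate [1]. This was recently extended to all rates and to quantum side information, both for random binning [4] and for families with exact four-wise collision probabilities [3]. The analogous result for random codes in soft covering is due to Yagli and Cuff [7].

Much less is known about the second question. Without side information, Hayashi [2] showed that a function adapted to the source beats random binning. He, Pradhan and Winter [8] obtained related results for soft covering, with an exact exponent for noiseless channels. With side information, the converse for arbitrary functions in [5] reduces classically to the right side of (1). Exact exponents at high rates are known for other criteria, namely relative entropy and purified distance [6].

The difficulty with the variational distance is cancellation. The error caused by a sequence of large posterior probability might be offset by the other sequences with the same key. A converse must exclude this for every function.

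### C. Main contribution

We answer the second question in the very noisy regime, a classical limit in the theory of channel reliability [9]. The transition matrix of the source is within $O(\rho)$ of the uniform one. The eavesdropper's channel is within $O(\rho)$ of a useless one. With $q=|\mathcal X|$, write

$$
\text{entropy rate}\approx\log q-a\rho^2,\qquad \text{leakage rate}\approx b\rho^2,\qquad R=\log q-r\rho^2 .
$$

Table I lists the exponents, divided by $\rho^2$, in the limit $\rho\to0$.

**Table I. Summary of exponents.**

| Quantity | Exponent | Status |
|---|---|---|
| Any two-universal family | $E_{\rm u}(r)=\max\limits_{0\le t\le1/2}\big\{tr-\frac{t}{1-t}a-\frac t{1-t}b\big\}$ | Exact (Theorem 3) |
| Best hash function | $E_{\rm opt}(r)=\max\limits_{0\le t\le1/2}\big\{tr-t(1+t)a-\frac t{1-t}b\big\}$ | Exact (Theorem 2) |
| Converse in (1) | $E_{\rm c}(r)=\max\limits_{t\ge0}\big\{tr-t(1+t)a-t(1+t)b\big\}$ | Not tight |

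Thus the best function pays for the bias of the source as in the converse bound, and for the leakage as in two-universal hashing. The non-hidden condition of [1] is not needed. There are two ingredients.

1. *A new hash function.* We gather the unusually likely sequences into a small fraction of the keys. The resulting leakage is removed by matching low-degree moments. Obtaining bounded corrections from hypercontractivity is in the spirit of [12].
2. *A converse for all functions.* We isolate a component of the error in which cancellation is negligible. This combines the level-$d$ method of Boolean analysis [10] with the positivity of even powers of inner products, as in the Welch bound [11].

We do not determine the exact exponent at fixed $\rho$. Our results do show that, for small fixed $\rho$, both inequalities in (1) can be strict.

### D. Organization of paper and notations

Section II defines the model and collects the tools. Section III proves the results, and Section IV discusses their limits. Three lemmas are proved in the appendices.

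Logarithms are natural, and $[z]_+=\max(z,0)$. The uniform distribution on $\mathcal X^n$ is $U$. Expectations and norms of functions of $y\in\mathcal Y^n$ refer to the product distribution $Q^n$ defined below. Norms of functions of $x\in\mathcal X^n$ refer to $U$ unless stated otherwise.

## II. Information Measures

### A. Very noisy Markov sources

Fix finite alphabets $\mathcal X,\mathcal Y$ with $q\ge2$, and a strictly positive distribution $Q$ on $\mathcal Y$. Fix functions $h,g$ with values in $[-1,1]$ such that

$$
\sum_uh(u,u')=0,\qquad \sum_ug(u,v)=0,\qquad \sum_vQ(v)g(u,v)=0 .
$$

For $0<\rho\le1/2$, let

$$
W(u|u')=\frac{1+\rho h(u,u')}{q},\qquad V(v|u)=Q(v)\big(1+\rho g(u,v)\big).
$$

The source $X^n$ is a Markov chain with transition matrix $W$, and its distribution is $P$. We assume $|qP_{X_1}-1|\le\rho$, which includes the stationary case. The eavesdropper observes $X^n$ through the memoryless channel $V$. Put

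$$
a=\frac1{2q^2}\sum_{u,u'}h(u,u')^2,\qquad b=\frac1{2q}\sum_{u,v}Q(v)g(u,v)^2 .
$$

Both are at most $1/2$. We assume $b>0$.

Let $M$ be the number of keys. Throughout, we consider an arbitrary sequence of triples $(n,\rho,M)$ with

$$
\rho\to0,\qquad T:=n\rho^2\to\infty,\qquad \frac{n\log q-\log M}{T}\to r\in[0,\infty). \tag{2}
$$

Inequalities are understood to hold eventually along this sequence. A quantity is *negligible*, written $\mathrm{negl}$, if it is eventually below $e^{-cT}$ for every constant $c$. An example is $\rho^{\kappa T}$ for fixed $\kappa>0$.

For $A\subset\{1,\dots,n\}$ and $x,x'\in\mathcal X^n$, define

$$
L_x^A(y)=\prod_{i\in A}\big(1+\rho g(x_i,y_i)\big),\qquad s_A(x,x')=\sum_{i\in A}K(x_i,x_i'),
$$

where $K(u,u')=\sum_vQ(v)g(u,v)g(u',v)\in[-1,1]$. We omit $A$ when it contains all coordinates. The joint distribution of $(X^n,Y^n)$ is $P(x)L_x(y)Q^n(y)$. Each coordinate contributes a factor of at most $1+\rho^2$ to a second moment, so

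$$
\|P/U\|_2^2\le e^T,\qquad \|L^A_x\|_2^2\le e^T. \tag{3}
$$

### B. Rényi moments

Fix $\eta\in(0,b)$, which will finally tend to zero. Divide the coordinates into $J=\lceil1/\eta\rceil$ *blocks* whose sizes differ by at most one. Let $\mathcal T$ be the set of $x$ such that $|s_A(x,x)/|A|-2b|\le\sqrt\rho$ for every block $A$.

**Lemma 1.** Both $U(\mathcal T^c)$ and $P(\mathcal T^c)$ are negligible. For fixed real $\alpha$, uniformly in $x,x'\in\mathcal T$ and in the block $A$,

$$
\log\mathbb E_U[(P/U)^\alpha]=T\big(\alpha(\alpha-1)a+o(1)\big), \tag{4}
$$

$$
\log\mathbb E[(L_x^A)^\alpha]=(T/J)\big(\alpha(\alpha-1)b+o(1)\big), \tag{5}
$$

$$
\log\mathbb E[(L_xL_{x'})^\alpha]=T\big(2\alpha(\alpha-1)b+\alpha^2s(x,x')/n+o(1)\big). \tag{6}
$$

*Proof.* See Appendix A. ∎

We also use the following case of the Gärtner–Ellis theorem [13, Theorem 2.3.6]. Suppose that $T^{-1}\log\mathbb Ee^{\alpha Z}\to\alpha(\alpha-1)v$ for all real $\alpha$, where $v\ge0$. Then, for fixed $\lambda$,

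$$
\Pr\big[Z>((2\lambda-1)v-\eta)T\big]\ge e^{-(\lambda^2v+o(1))T}. \tag{7}
$$

### C. Functions of low degree

A function has *degree at most $k$* if it is a sum of functions that each depend on at most $k$ coordinates.

**Lemma 2.** Consider a finite Markov chain whose initial and transition probabilities are all at least $\gamma>0$. Let $C=2/\gamma^2$. If $G$ has degree at most $k$ and $p\ge2$, then, under the law of the chain,

$$
\|G\|_p\le(Cp)^{k/2}\|G\|_2 .
$$

*Proof.* See Appendix B. ∎

From now on, $C$ corresponds to $\gamma=\min\{1/(2q),\min_v Q(v)\}$. It is valid for both $P$ and $Q^n$.

Under a product distribution, every function has an orthogonal Hoeffding decomposition indexed by sets $S$ of coordinates. The $S$-component depends only on the coordinates in $S$ and has mean zero in each of them.

**Lemma 3.** The operator $\mathsf V\xi=\sum_xU(x)\xi(x)L_x$ maps $S$-components to $S$-components, with norm at most $\rho^{|S|}$.

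*Proof.* The operator is a tensor power. Its one-letter factor preserves constants. It maps a mean-zero $\xi$ to $\rho q^{-1}\sum_u\xi(u)g(u,\cdot)$, which has mean zero and norm at most $\rho\|\xi\|_2$. ∎

**Lemma 4.** Let $z_1,\dots,z_N\in[-1,1]$ have sum $s$. Let $\sigma_d$ be their elementary symmetric polynomial of even degree $d$, where $2\le d\le N$.

- If $s^2\ge8Nd$, then $\sigma_d\ge(|s|/2)^d/d!$.
- Otherwise, $|\sigma_d|\le e^{4d}(N/d)^{d/2}$.

*Proof.* See Appendix C. ∎

### D. Properties of the exponents

The exponents are defined in Table I.

**Lemma 5.** Let $t$ attain the maximum in $E_{\rm opt}(r)$, and put $\lambda=1/(1-t)$. Then

$$
E_{\rm opt}(r)=t^2a+(\lambda-1)^2b+\tfrac12\big[r-(1+2t)a-\lambda^2b\big]_+ . \tag{8}
$$

If instead $t$ attains the maximum in $E_{\rm u}(r)$, then

$$
E_{\rm u}(r)=(\lambda-1)^2(a+b)+\tfrac12\big[r-\lambda^2(a+b)\big]_+ . \tag{9}
$$

For $r>a+b$, we have $E_{\rm u}(r)\le E_{\rm opt}(r)<E_{\rm c}(r)$. The first inequality is strict if $a>0$.

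*Proof.* The function maximized in $E_{\rm opt}$ has derivative $z=r-(1+2t)a-\lambda^2b$ and value $t^2a+(\lambda-1)^2b+tz$. At the maximizer, $z\le0$ if $t=0$, $z=0$ if $0<t<1/2$, and $z\ge0$ if $t=1/2$. In each case $tz=\frac12[z]_+$, which gives (8). Replacing $(a,b)$ by $(0,a+b)$ gives (9).

For $r>a+b$ the maximizers are positive. The comparisons then follow from $t/(1-t)>t(1+t)$. ∎

## III. Secure Uniform Random Number Generation

### A. Problem formulation

For $f:\mathcal X^n\to\{1,\dots,M\}$, let

$$
\Delta[f]=\tfrac12\big\|P_{f(X^n)Y^n}-P_{\rm unif}\times P_{Y^n}\big\|_1,\qquad \Delta(M)=\min_f\Delta[f].
$$

Here the norm is the sum of absolute differences, and $P_{\rm unif}$ is uniform on the keys. In terms of norms under $Q^n$,

$$
2\Delta[f]=\sum_m\|\psi_m-\psi/M\|_1,\qquad \psi_m=\sum_{x\in f^{-1}(m)}P(x)L_x,\qquad \psi=\sum_m\psi_m. \tag{10}
$$

A random function $F$ with a public seed has error $\mathbb E\Delta[F]\ge\Delta(M)$. It is *two-universal* if $\Pr[F(x)=F(x')]\le1/M$ whenever $x\ne x'$.

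### B. Achievability bound

**Theorem 1.** Under (2), $\liminf\,-T^{-1}\log\Delta(M)\ge E_{\rm opt}(r)$.

*Proof.* Let $t$ attain the maximum in $E_{\rm opt}(r)$, and put $c=E_{\rm opt}(r)+1$.

*Step 1: Probability levels.* For $j\ge0$, put $w_j=q^{-n}e^{(a+(j+1)\eta)T}$. Define

$$
B_0=\{x:P(x)\le w_0\},\qquad B_j=\{x:w_{j-1}<P(x)\le w_j\}\quad(j\ge1).
$$

Markov's inequality and (4) with $\alpha=1+\eta$ give

$$
P(B_0^c)\le e^{-(\eta^2(1-a)+o(1))T}\le e^{-\eta^2T/3}. \tag{11}
$$

Similarly, (3) gives $P(B_j)\le e^{(1-j\eta)T}$ for $j\ge1$.

Let $\mathcal J=\{j\ge1:P(B_j)\ge e^{-cT}\}$. Let $Z_0$ be the union of the remaining $B_j$ with $j\ge1$. Then $P(Z_0)=O(e^{-cT})$, with a constant depending on $\eta$ and $c$. For $j\in\mathcal J$, write $P_j=P(\cdot|B_j)$.

*Step 2: Moment matching.* Put $\Gamma=e^{\eta^2T/4}$ and $k=\lfloor\kappa T\rfloor$, where $\kappa>0$ is a sufficiently small constant. We claim that every $G$ of degree at most $k$ satisfies

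$$
|\mathbb E_{P_j}G|\le\Gamma\,\mathbb E_P\big[|G|1_{B_0}\big]\qquad(j\in\mathcal J). \tag{12}
$$

In this step, norms refer to $P$. Hölder's inequality and Lemma 2 with $p=12c/\eta^2$ give

$$
|\mathbb E_{P_j}G|\le P(B_j)^{-1/p}\|G\|_p\le e^{\eta^2T/12}(Cp)^{k/2}\|G\|_2 .
$$

By (11) and Lemma 2 with exponent $4$, for small $\kappa$,

$$
\mathbb E_P[G^21_{B_0^c}]\le e^{-\eta^2T/6}(4C)^k\|G\|_2^2\le\tfrac12\|G\|_2^2 .
$$

Therefore

$$
\tfrac12\|G\|_2^2\le\mathbb E_P[G^21_{B_0}]\le\mathbb E_P\big[|G|1_{B_0}\big]^{2/3}\,\|G\|_4^{4/3}.
$$

Another use of Lemma 2 gives $\|G\|_2\le3(4C)^k\,\mathbb E_P[|G|1_{B_0}]$. Hence (12) holds for small $\kappa$.

By the Hahn–Banach theorem, there is a function $u_j$ with $|u_j|\le\Gamma1_{B_0}$ such that the signed measure

$$
D_j=P_j-u_jP
$$

annihilates every function of degree at most $k$. In particular, $D_j$ has total mass zero.

*Step 3: Classes of keys.* For $j\in\mathcal J$, choose a multiple $\beta_j$ of $1/M$ in $[2\Gamma P(B_j),4\Gamma P(B_j)]$. This is possible because $\log M/T\to\infty$. By (11), $\Gamma P(B_0^c)\to0$, so $\beta_0:=1-\sum_{j\in\mathcal J}\beta_j$ is positive. Define

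$$
S_0=P-\sum_{j\in\mathcal J}P(B_j)D_j,\qquad S_j=S_0+\frac{P(B_j)}{\beta_j}D_j\quad(j\in\mathcal J).
$$

The measure $S_0$ vanishes on each $B_j$ with $j\in\mathcal J$. It equals $P$ on $Z_0$ and is at least $P/2$ on $B_0$. Also $P(B_j)|u_j|/\beta_j\le1/2$. Thus every $S_j$, including $S_0$, is a probability distribution supported on $B_0\cup B_j\cup Z_0$. Moreover,

$$
\sum_j\beta_jS_j=P. \tag{13}
$$

The measure $S_j-P$ annihilates functions of degree at most $k$, and $|S_j-P|\le e^{O(T)}P$. Lemma 3 and (3) therefore give

$$
\Big\|\sum_x(S_j-P)(x)L_x\Big\|_1\le\rho^ke^{O(T)}=\mathrm{negl}. \tag{14}
$$

*Step 4: Random assignment.* Give the label $j$ to exactly $M\beta_j$ keys, and let $j(m)$ be the label of key $m$. Choose the values $F(x)$ independently, with

$$
\Pr[F(x)=m]=\pi_m(x):=\frac{S_{j(m)}(x)}{MP(x)} .
$$

These probabilities sum to one by (13). From (10) and (14),

$$
2\Delta[F]\le\mathrm{negl}+\sum_m\Big\|\sum_xP(x)\big(1[F(x)=m]-\pi_m(x)\big)L_x\Big\|_1 .
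$$

The sequences in $Z=Z_0\cup\mathcal T^c$ contribute at most $2P(Z)=O(e^{-cT})$.

For the other sequences, put $\alpha=1/(1-t)\in[1,2]$. The von Bahr–Esseen inequality [14] states that independent mean-zero variables satisfy $\mathbb E|\sum\xi_x|^\alpha\le2\sum\mathbb E|\xi_x|^\alpha$. Apply it for each $y$, using $\mathbb E|1[F(x)=m]-\pi_m(x)|^\alpha\le2\pi_m(x)$. By Jensen's inequality and (5), the expected contribution of a key with label $j$ is at most

$$
\Big(4\sum_{x\notin Z}\pi_m(x)P(x)^\alpha\,\mathbb EL_x^\alpha\Big)^{1/\alpha}\le\frac4M(Mw_j)^t\,e^{(\frac t{1-t}b+o(1))T}.
$$

It remains to sum over the keys. Since $w_j\le e^{\eta T}P(x)$ on $B_j$ for $j\ge1$,

$$
\sum_{j\in\mathcal J}\beta_jw_j^t\le4\Gamma e^{\eta T}\sum_xP(x)^{1+t}.
$$

Also $w_0^t\le q^{-nt}e^{(ta+\eta)T}$. By (2) and (4),

$$
\sum_j\beta_j(Mw_j)^t\le e^{(-tr+t(1+t)a+2\eta)T}.
$$

Thus $\mathbb E\Delta[F]\le e^{-(E_{\rm opt}(r)-3\eta)T}$, and some realization of $F$ does at least as well. Let $\eta\to0$. ∎

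### C. Converse bounds

The first lemma shows that the contributions of correlated sequences with the same key cannot be cancelled by the remaining sequences. For a function $f$, a key $m$ and a block $A$, define

$$
\mathcal N_{m,A}(y)=\Bigg(\sum_{\substack{x,x'\in f^{-1}(m)\\ s_A(x,x')\ge\eta|A|}}P(x)L_x^{A^c}(y)\,P(x')L_{x'}^{A^c}(y)\Bigg)^{1/2}.
$$

**Lemma 6.** Uniformly over all functions $f$ and blocks $A$,

$$
\sum_m\mathbb E\,\mathcal N_{m,A}\le e^{\eta T}\Delta[f]^{1-\eta}+\mathrm{negl}.
$$

*Proof.* Put $p=2/\eta$. Fix $\kappa>0$ with $\kappa\le\eta/(4J)$ and $\kappa\log(Cp)\le\eta/2$. Let $d$ be the largest even integer not exceeding $\kappa T$.

Let $\Pi$ be the projection onto the Hoeffding components $S$ with $|S\cap A|=d$. Write $\|\cdot\|_{p,A}$ for the norm in $y_A$, with $y_{A^c}$ fixed.

*Upper bound on the projection.* For any $\phi$, Hölder's inequality and Lemma 2 give

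$$
\|\Pi\phi\|_{2,A}^2=\langle\phi,\Pi\phi\rangle_A\le\|\phi\|_{p/(p-1),A}\,(Cp)^{d/2}\|\Pi\phi\|_{2,A}.
$$

Interpolating between the $1$-norm and the $2$-norm, we obtain

$$
\|\Pi\phi\|_{2,A}\le e^{\eta T/4}\,\|\phi\|_{1,A}^{1-\eta}\,\|\phi\|_{2,A}^{\eta}.
$$

Apply this to $\phi_m=\psi_m-\psi/M$. By (10) and (3),

$$
\sum_m\mathbb E\|\phi_m\|_{1,A}=2\Delta[f],\qquad \sum_m\mathbb E\|\phi_m\|_{2,A}\le2e^{T/2}.
$$

Hölder's inequality over $m$ and $y_{A^c}$ now gives

$$
\sum_m\mathbb E\|\Pi\phi_m\|_{2,A}\le2e^{3\eta T/4}\Delta[f]^{1-\eta}.
$$

Since $\psi=\mathsf V(P/U)$, Lemma 3 gives $\|\Pi\psi\|_2\le\rho^de^{T/2}$, which is negligible. Hence

$$
\sum_m\mathbb E\|\Pi\psi_m\|_{2,A}\le e^{\eta T}\Delta[f]^{1-\eta}+\mathrm{negl}. \tag{15}
$$

*Lower bound on the projection.* Expanding the product that defines $L_x^A$ gives

$$
\langle\Pi L_x^A,\Pi L_{x'}^A\rangle_A=\rho^{2d}\,\sigma_d\big((K(x_i,x_i'))_{i\in A}\big).
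$$

Since $|A|/d\to\infty$, we have $(\eta|A|)^2\ge8|A|d$. The choice of $\kappa$ ensures $\eta\rho^2|A|/(2d)\ge1$. Lemma 4 therefore shows, for all $x,x'$, that

$$
\langle\Pi L_x^A,\Pi L_{x'}^A\rangle_A\ge1\big[s_A(x,x')\ge\eta|A|\big]-\delta^2,\qquad \delta^2=\big(e^8\rho^4|A|/d\big)^{d/2}.
$$

Here $\rho^4|A|/d=O(\rho^2)$, so $\delta$ is negligible. Multiply by the nonnegative weights $P(x)L_x^{A^c}P(x')L_{x'}^{A^c}$ and sum over $x,x'\in f^{-1}(m)$. This yields

$$
\mathcal N_{m,A}\le\|\Pi\psi_m\|_{2,A}+\delta\sum_{x\in f^{-1}(m)}P(x)L_x^{A^c}.
$$

After summing over $m$ and taking expectations, the last term contributes exactly $\delta$. Combining this with (15) proves the lemma. ∎

The next lemma bounds the error using only a count of collisions.

**Lemma 7.** Fix $\lambda\in[1,2]$ and a real $\ell$. Let $\mathcal L\subset\mathcal T$ satisfy $P(x)\ge w$ for all $x\in\mathcal L$. Let $F$ be a possibly random function with

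$$
\mathbb E\,\#\{(x,x')\in\mathcal L^2:x\ne x',\ F(x)=F(x')\}\le e^{\ell T}|\mathcal L| .
$$

Then, with an absolute constant in $O(\eta)$,

$$
(\mathbb E\Delta[F])^{1-\eta}+\mathrm{negl}\ \ge\ w|\mathcal L|\exp\Big(-T\Big\{(\lambda-1)^2b+\tfrac12[\ell-\lambda^2b]_++O(\eta)\Big\}\Big).
$$

*Proof.* Put $\tau=e^{((2\lambda-1)b-\eta)T}$ and $p_0=e^{-(\lambda^2b+\eta)T}$. Define

$$
\Omega_x=\{y:L_x^A(y)\ge\tau^{1/J}\text{ for every block }A\}.
$$

The blocks are independent under $Q^n$. Thus (5) and (7), applied at the scale $T/J$ to the worst $x\in\mathcal T$, give $Q^n(\Omega_x)\ge p_0$ for all $x\in\mathcal T$.

Call a pair $(x,x')$ *near* if $s(x,x')\ge\eta n$, and *far* otherwise. Since $\eta<b$, every pair $(x,x)$ with $x\in\mathcal T$ is near. For a far pair in $\mathcal T$, Markov's inequality and (6) give

$$
Q^n(\Omega_x\cap\Omega_{x'})\le\tau^{-2\lambda}\,\mathbb E[(L_xL_{x'})^\lambda]\le p_0^2e^{11\eta T}. \tag{16}
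$$

Consider the list $\{x\in\mathcal L:F(x)=m,\ y\in\Omega_x\}$. Let $N_m$ be its size, and let $N_m^{\rm near}$ and $N_m^{\rm far}$ count its ordered near and far pairs. Then $N_m^2=N_m^{\rm near}+N_m^{\rm far}$ and $N_m^{\rm near}\ge N_m$. For any $\Lambda\ge1$,

$$
N_m\le\sqrt{2\Lambda N_m^{\rm near}}+\frac{2N_m^{\rm far}}{\Lambda}. \tag{17}
$$

Indeed, the first term suffices if $N_m\le\Lambda$ or $N_m^{\rm near}\ge N_m^2/2$. In the remaining case, $N_m^{\rm far}\ge N_m^2/2\ge\Lambda N_m/2$.

Choose $\Lambda=\max\{1,4p_0e^{(\ell+11\eta)T}\}$. Sum (17) over $m$ and average over $y$ and $F$. The left side is at least $|\mathcal L|p_0$. By (16) and the collision assumption, the last term contributes at most $|\mathcal L|p_0/2$. Therefore

$$
\sum_m\mathbb E\sqrt{N_m^{\rm near}}\ge\frac{|\mathcal L|p_0}{\sqrt{8\Lambda}}. \tag{18}
$$

Every near pair satisfies $s_A(x,x')\ge\eta|A|$ for some block $A$. On $\Omega_x$, we have $L_x^{A^c}\ge\tau^{1-1/J}$ for every block. Consequently,

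$$
\sum_A\mathcal N_{m,A}\ge w\,\tau^{1-1/J}\sqrt{N_m^{\rm near}}.
$$

Combine this with (18), Lemma 6 and $\mathbb E[\Delta^{1-\eta}]\le(\mathbb E\Delta)^{1-\eta}$. The claim follows from

$$
\tau^{1-1/J}p_0=e^{-((\lambda-1)^2b+O(\eta))T},\qquad \Lambda=e^{([\ell-\lambda^2b]_++O(\eta))T}. \qquad\blacksquare
$$

### D. Large deviation

We can now prove the main result.

**Theorem 2.** Under (2),

$$
\lim\,-\frac1T\log\Delta(M)=\max_{0\le t\le1/2}\Big\{tr-t(1+t)a-\frac{t}{1-t}\,b\Big\}=E_{\rm opt}(r).
$$

*Proof.* By Theorem 1, only the converse remains. For fixed $\mu\in[1,2]$, put

$$
w=q^{-n}e^{((2\mu-1)a-\eta)T},\qquad \mathcal L_0=\{x\in\mathcal T:P(x)\ge w\}.
$$

Lemma 1 and (7) give

$$
|\mathcal L_0|\ge q^ne^{-(\mu^2a+o(1))T},\qquad w|\mathcal L_0|\ge e^{-((\mu-1)^2a+2\eta)T}. \tag{19}
$$

Let $t$ attain the maximum in $E_{\rm opt}(r)$. Choose $\mu=1+t$ and $\lambda=1/(1-t)$. Let $f$ be any function.

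If $\Delta[f]\ge w|\mathcal L_0|/4$, then (19) and (8) already give $-T^{-1}\log\Delta[f]\le E_{\rm opt}(r)+3\eta$. Assume the opposite.

Call a key *overfull* if its probability exceeds $2/M$. The key distribution is within variational distance $\Delta[f]$ of uniform, so the overfull keys have total probability at most $2\Delta[f]$. They therefore receive at most $2\Delta[f]/w\le|\mathcal L_0|/2$ elements of $\mathcal L_0$.

Let $\mathcal L$ consist of the remaining elements. Each key receives at most $2/(Mw)$ of them. Thus Lemma 7 applies with $\ell=r-(1+2t)a+2\eta$. Together with (19), it gives

$$
-\frac{1-\eta}{T}\log\Delta[f]\le t^2a+(\lambda-1)^2b+\tfrac12\big[r-(1+2t)a-\lambda^2b\big]_++O(\eta).
$$

By (8), the right side is $E_{\rm opt}(r)+O(\eta)$. The estimates are uniform in $f$. Let $\eta\to0$. ∎

The same lemma determines the performance of two-universal hashing, with no assumption of higher-order independence.

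**Theorem 3.** Under (2), every sequence of two-universal families satisfies

$$
\lim\,-\frac1T\log\mathbb E\Delta[F]=E_{\rm u}(r).
$$

*Proof.* Let $t$ attain the maximum in $E_{\rm u}(r)$, and put $\lambda=1/(1-t)$.

For achievability, we use the exponential bound of [2] as stated in [1, Section IV-B]. With reference distribution $Q^n$, it reads

$$
\mathbb E\Delta[F]\le\tfrac32M^t\Big(\sum_xP(x)^\lambda\,\mathbb EL_x^\lambda\Big)^{1/\lambda}.
$$

By Lemma 1, the sum is at most $q^{-n(\lambda-1)}e^{(\lambda(\lambda-1)(a+b)+o(1))T}$. Here the terms outside $\mathcal T$ are relatively negligible by (3), (4) and the Cauchy–Schwarz inequality. This gives the exponent $E_{\rm u}(r)$.

For the converse, take $\mu=\lambda$ in (19). Choose $\mathcal L\subset\mathcal L_0$ of size $\lceil q^ne^{-(\lambda^2a+\eta)T}\rceil$. Then $w|\mathcal L|\ge e^{-((\lambda-1)^2a+2\eta)T}$. The expected number of collisions is at most $|\mathcal L|^2/M$, so Lemma 7 applies with $\ell=r-\lambda^2a$. By (9), the resulting exponent is $E_{\rm u}(r)+O(\eta)$. Let $\eta\to0$. ∎

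For a fixed source, these theorems take the following form.

**Corollary 1.** Fix $r\ge0$, and let $M_n=\lceil e^{nR}\rceil$ with $R=\log q-r\rho^2$. As $\rho\to0$, both

$$
\liminf_{n\to\infty}-\frac1n\log\Delta(M_n)\qquad\text{and}\qquad\limsup_{n\to\infty}-\frac1n\log\Delta(M_n)
$$

equal $\rho^2(E_{\rm opt}(r)+o(1))$. In particular, suppose that the source is memoryless, $a>0$ and $r>a+b$. Then both inequalities in (1) are strict for all sufficiently small fixed $\rho$.

*Proof.* If the first statement failed, we could choose $\rho_i\to0$ and $n_i\ge i/\rho_i^2$ contradicting Theorem 2.

For a memoryless source, both conditional Rényi entropies equal $\log q-\alpha(a+b)\rho^2+O(\rho^3)$, uniformly for bounded $\alpha\ge1$. The function maximized on the right of (1) is concave in $t$, so its maximization can be restricted to a bounded interval. The two sides of (1) are therefore $\rho^2(E_{\rm u}(r)+o(1))$ and $\rho^2(E_{\rm c}(r)+o(1))$. Apply Lemma 5. ∎

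### E. Key length

Let $M(n,\varepsilon)$ be the largest $M$ with $\Delta(M)\le\varepsilon$.

**Corollary 2.** Suppose $\rho\to0$, $T\to\infty$ and $\varepsilon=e^{-\xi T}$ for fixed $\xi>0$. Then

$$
\log M(n,\varepsilon)=n\log q-T\min_{0<t\le1/2}\Big\{\frac\xi t+(1+t)a+\frac b{1-t}\Big\}+o(T).
$$

*Proof.* The minimum is the unique $r$ with $E_{\rm opt}(r)=\xi$, and $E_{\rm opt}$ is strictly increasing there. Theorem 1 gives the lower bound on $M(n,\varepsilon)$.

For the upper bound, $\Delta(M)\ge1-q^n/M$ implies $M(n,\varepsilon)\le2q^n$. Hence every finite limit point of $(n\log q-\log M(n,\varepsilon))/T$ is nonnegative. By Theorem 2, each such limit point $r$ satisfies $E_{\rm opt}(r)\ge\xi$. ∎

For $\xi\ge a/4+b$, the loss from $n\log q$ is

$$
2\log(1/\varepsilon)+\big(\tfrac32a+2b\big)T+o(T).
$$

Radhakrishnan and Ta-Shma [16] showed that a loss of $2\log(1/\varepsilon)$ is necessary for extractors that must handle all sources of a given min-entropy. Here it is necessary even when the source is known and the function is designed for it.

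### F. Numerical example

Consider a binary chain that repeats its previous symbol with probability $(1+\rho)/2$. Let the eavesdropper's channel be binary symmetric with crossover probability $(1-\rho)/2$. Then $a=b=1/2$. A memoryless bit that equals zero with probability $(1+\rho)/2$ has the same parameters.

**Table II. Exponents for $a=b=1/2$.**

| $r$ | $E_{\rm u}(r)$ | $E_{\rm opt}(r)$ | $E_{\rm c}(r)$ |
|---|---|---|---|
| 2 | 0.172 | 0.195 | 0.250 |
| 3 | 0.536 | 0.625 | 1.000 |
| 4 | 1.000 | 1.125 | 2.250 |
| 8 | 3.000 | 3.125 | 12.250 |

In general, $E_{\rm opt}(r)=r/2-3a/4-b$ for $r\ge2a+4b$. Since $E_{\rm c}$ grows quadratically in $r$, the previous converse overestimates the optimal exponent by an unbounded factor.

## IV. Discussion and Conclusion

We have determined the optimal large deviation exponent of SURNG at all rates in the very noisy regime. In terms of information measures, $\rho^2E_{\rm opt}(r)$ is the leading term of

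$$
\max_{0\le t\le1/2}t\Big[H^W_{1+t}(X)-I_{\frac1{1-t}}(X;Y)-R\Big].
$$

Here $H^W_\alpha$ is the Rényi entropy rate of the chain, and $I_\alpha$ is Sibson's information of $V$ under uniform input. The two terms carry different Rényi orders. Knowledge of the source reduces the cost of its bias. To leading order, it does not reduce the cost of the leakage.

The result has three limitations.

1. It is exact only as $\rho\to0$, and the exact exponent at fixed $\rho$ remains open. Our estimates require $\log(1/\rho)$ to be large, so they are not numerical guarantees for moderate noise.
2. The eavesdropper's channel is classical and memoryless.
3. The function in Theorem 1 is not explicit. It would be useful to know whether an efficiently computable function attains $E_{\rm opt}$.

## Appendix A. Proof of Lemma 1

Under $U$, the variables $K(X_i,X_i)$ are independent, lie in $[0,1]$ and have mean $2b$. Hoeffding's inequality gives $U(\mathcal T^c)\le2Je^{-2\rho\lfloor n/J\rfloor}$. This is negligible because $\rho n=T/\rho$. By (3), $P(\mathcal T^c)\le e^{T/2}U(\mathcal T^c)^{1/2}$ is also negligible.

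For (4), put $\widetilde W(u|u')=q^{-1}(1+\rho h(u,u'))^\alpha$ and $\theta(u')=\sum_u\widetilde W(u|u')$. Taylor expansion gives

$$
\theta(u')=1+\frac{\alpha(\alpha-1)\rho^2}{2q}\sum_uh(u,u')^2+O(\rho^3).
$$

The distribution $\widetilde W(\cdot|u')/\theta(u')$ is within $O(\rho)$ of uniform, while $\theta$ varies by only $O(\rho^2)$. Therefore

$$
\sum_u\widetilde W(u|u')\theta(u)=\theta(u')\big(1+\alpha(\alpha-1)a\rho^2+O(\rho^3)\big).
$$

Iterating this relation proves (4), since the initial and terminal factors are $1+O(\rho)$.

For (5) and (6), expand each independent factor:

$$
\log\mathbb E\big[(1+\rho g(u,Y))^\alpha\big]=\tfrac12\alpha(\alpha-1)\rho^2K(u,u)+O(\rho^3).
$$

For the product of the factors belonging to $u$ and $u'$, the logarithm of the moment is the sum of the two individual expressions plus $\alpha^2\rho^2K(u,u')+O(\rho^3)$. Sum over the coordinates and use the definition of $\mathcal T$. ∎

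## Appendix B. Proof of Lemma 2

We use induction on $k$, the case $k=0$ being trivial. Denote the chain by $Z_1,\dots,Z_n$. Put $G_i=\mathbb E[G|Z_1,\dots,Z_i]$ and $\delta_i=G_i-G_{i-1}$. For letters $z,z'$, define

$$
H_{i,z,z'}=G_i(Z_1,\dots,Z_{i-1},z)-G_i(Z_1,\dots,Z_{i-1},z').
$$

This function has degree at most $k-1$. Indeed, a term of $G$ involving only coordinates before $i$ cancels. Any other term involves at most $k-1$ coordinates before $i$. By the Markov property, its conditional expectation depends only on those coordinates and on $Z_i$.

Since all transition probabilities are at least $\gamma$,

$$
\delta_i^2\le\sum_{z,z'}H_{i,z,z'}^2,\qquad \mathbb E[\delta_i^2|Z_1,\dots,Z_{i-1}]\ge\frac{\gamma^2}2\sum_{z,z'}H_{i,z,z'}^2 .
$$

The triangle inequality in $L_{p/2}$ and the induction hypothesis give

$$
\|\delta_i\|_p^2\le\sum_{z,z'}\|H_{i,z,z'}\|_p^2\le C(Cp)^{k-1}\|\delta_i\|_2^2 .
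$$

For $p\ge2$, martingales satisfy [15]

$$
\|G\|_p^2\le(\mathbb EG)^2+(p-1)\sum_i\|\delta_i\|_p^2 .
$$

By orthogonality of the $\delta_i$, the right side is at most $(Cp)^k\|G\|_2^2$. ∎

## Appendix C. Proof of Lemma 4

For complex $\zeta$,

$$
\Big|\prod_i(1+\zeta z_i)\Big|\le\exp\big(s\,\mathrm{Re}\,\zeta+N|\zeta|^2/2\big).
$$

If $s^2<8Nd$, Cauchy's estimate on the circle $|\zeta|=\sqrt{d/N}$ gives $|\sigma_d|\le(N/d)^{d/2}e^{(\sqrt8+1/2)d}$. This proves the second claim.

Now suppose $s^2\ge8Nd$. Since $d$ is even, we may assume $s>0$. From $s\le N$ we obtain $2d/s\le1/4$. We show by induction on $j\le d$ that

$$
\sigma_j\ge\frac{s}{2j}\,\sigma_{j-1}>0,\qquad \sigma_0=1 .
$$

Newton's identity reads

$$
j\sigma_j=s\sigma_{j-1}+\sum_{i=2}^j(-1)^{i-1}\Big(\sum_lz_l^i\Big)\sigma_{j-i}.
$$

By induction, $0<\sigma_{j-i}\le(2d/s)^{i-1}\sigma_{j-1}$. Each power sum has absolute value at most $N$. Hence the sum over $i$ has absolute value at most

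$$
\frac{8Nd}{3s}\,\sigma_{j-1}\le\frac s3\,\sigma_{j-1}.
$$

This completes the induction. Multiplying the inequalities for $j=1,\dots,d$ proves the first claim. ∎
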